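\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZD}{{\mathbb{Z}^d}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Entropy dimensions from arithmetic progressions]{Entropy dimensions of
$\ZD$ subshifts of finite type from finite arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meyerovitch's theorem that, for $d\ge2$, the upper
and lower entropy dimensions of $\ZD$ shifts of finite type are the $\Pi_3$
and the $\Sigma_2$ numbers in $[0,d]$, respectively. The construction consists
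of finitely many periodic grids and counter machines, with no hierarchical or
self-simulating tiling. It realizes every $\Sigma_2$ number in $[0,d]$, and
hence every $\Delta_2$ number there, as an exact entropy dimension. The class
of exact entropy dimensions is therefore $[0,d]\cap\Sigma_2$, and not
$[0,d]\cap\Delta_2$ as originally stated.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\ZD$-subshift} is the set of all colorings of $\ZD$, by a finite
alphabet, which avoid the translates of some list of finite patterns. If the
list can be taken finite, one speaks of a \emph{shift of finite type (SFT)}.

For $d\ge2$, the growth rates of the number of patterns in an SFT are governed
by recursion theory. Hochman and Meyerovitch \cite{HM} showed this for
topological entropy. Meyerovitch \cite{Mey} then considered SFTs with about
$\exp(k^\alpha)$ patterns of side $k$, and described the possible exponents
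$\alpha$, called entropy dimensions, in terms of the hierarchy of real numbers
of Zheng and Weihrauch \cite{ZW}. His proof extends an example of Tsirelson. It
places free bits on a fractal subset of a Robinson-type tiling \cite{Rob}, and
controls each level of the fractal by Turing machines running on sparse boards
in a second such tiling. Recently Callard, Guillon, Paviet Salomon and Vanier
\cite{CGPV} treated upper and lower entropy dimensions, in the setting of sofic
shifts, as an application of a general fixed-point construction whose proof
occupies most of their paper.

Here we prove the theorem without any hierarchy of scales. Patterns are counted
over all points of a subshift, so each point needs to contribute at one scale
only. Its free bits can then lie on a product of finite arithmetic
progressions. The main task is to force a progression to end, by local rules,
while allowing it to be very long. A parity argument does this: the reciprocal
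of an even number is never a sum of reciprocals of odd numbers, but it is very
close to such a sum with few terms. Once the progression has an end, a machine
can be started there to check its length. The only outside result used in the
construction is the universality of counter machines, and all $d\ge2$ are
handled together.

One assertion of \cite{Mey} cannot be reproved, because it is false: an exact
entropy dimension need not belong to $\Delta_2$. We prove all the other
assertions of the main theorem, disprove this one, and find the correct class.

Several ingredients are borrowed. Adding free bits to an SFT of small growth is
the method of \cite{HM,Mey}, and the easy necessity argument follows
\cite{Mey}. Finite sparse grids of free bits occur in Callard and Vanier's work
on surface entropy \cite{CV}. Grid shifts, and counter machines operated by a
zigzagging head, are standard tools for countable SFTs; see Salo and
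T\"orm\"a \cite{ST}. The closest construction I know is T\"orm\"a's
\cite{Tor}, which gives countable SFT covers for shifts in which the number of
marks is bounded by a function of their least distance. We need polynomial
growth rather than countability, and use no result from these papers.

\section{Entropy dimensions of subshifts}

Logarithms are to base $2$, and $\NN=\{1,2,\dots\}$. For a $\ZD$-subshift $X$,
let $N_k(X)$ be the number of restrictions of points of $X$ to
$\{1,\dots,k\}^d$. If $X$ has more than one point, then $N_k(X)\ge2$, and the
\emph{upper} and \emph{lower entropy dimensions} of $X$ are defined by
$$\overline D(X)=\limsup_{k\to\infty}\frac{\log\log N_k(X)}{\log k},\qquad
\underline D(X)=\liminf_{k\to\infty}\frac{\log\log N_k(X)}{\log k}.$$
If they agree, their common value is the (exact) \emph{entropy dimension}
$D(X)$.

We say that $X$ has \emph{polynomial growth} if $N_k(X)$ is bounded by a
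polynomial in $k$. Our SFTs are described by superimposing layers of symbols.
Note that requiring a layer to be constant in a given direction is a local
rule. In $\ZZ^2$, a layer which is constant on columns will be called a
\emph{column label}, and written as a function of the first coordinate.

\section{Constructions of SFTs with polynomial growth}

For $m,r\in\NN$ write
$$P(m,r)=\{0,m,2m,\dots,(r-1)m\}.$$
This section builds a $\ZZ^2$-SFT of polynomial growth in which a set of
columns of this form is marked.

\subsection{Grids of even and odd step}

Fix $\epsilon\in\{0,1\}$. A point of $G_\epsilon$ consists of three sets
$A,B,C\subset\ZZ$, a layer $h:\ZZ^2\to\{0,1\}$, and a column label
$e:\ZZ\to\ZZ/2\ZZ$. The sets are drawn as vertical, horizontal and diagonal
lines: the site $(x,y)$ carries the bits $\one_A(x)$, $\one_B(y)$ and
$\one_C(x+y)$. The rules are
\begin{gather}
h(x-1,y)+\one_A(x)=h(x,y-1)+\one_B(y)=h(x,y)+\one_C(x+y)\le1,
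\label{eq:grid}\\
e(x+1)=e(x)+1+\epsilon\one_A(x),\qquad e(x)=0\ \text{ for }x\in A.
\label{eq:parity}
\end{gather}

\begin{lem}\label{lem:grid}
The SFT $G_\epsilon$ has polynomial growth. In each of its points, either
$|A|\le1$, or $A$ is a coset of $m\ZZ$ for some $m\in\NN$ with
$m\equiv\epsilon\pmod 2$. For every such $m$ there is a point with $A=m\ZZ$.
\end{lem}

\begin{proof}
Read row $y$ from left to right. By \eqref{eq:grid}, on reaching $x$ the bit
$h$ is first switched from $0$ to $1$ if $x\in A$, and then switched from $1$
to $0$ if $x+y\in C$. The two kinds of switch must alternate. So if $a<a+m$ are
consecutive elements of $A$, then $[a,a+m)+y$ contains exactly one element of
$C$. This holds for all $y$, so $C$ is a coset of $m\ZZ$. Likewise, if $z<z+m$
are consecutive elements of $C$, then $(z,z+m]-y$ contains exactly one element
of $A$ for all $y$, so $A$ is a coset of $m\ZZ$. The same reasoning on columns
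applies to $B$ and $C$. Hence each of $A,B,C$ is a coset or has at most one
element. If $A$ has step $m$, summing \eqref{eq:parity} over a period gives
$m\equiv\epsilon\pmod2$.

On an interval of length at most $2k$, each of the three sets has $O(k^2)$
possible traces, since a trace with two or more points is determined by the
first two. A $k\times k$ pattern is determined by these traces and by the
values of $h$ and $e$ at one corner. Thus $N_k(G_\epsilon)=O(k^6)$.

Finally, given $m\equiv\epsilon\pmod 2$, take $A=B=m\ZZ$, $C=m\ZZ-1$ and
$$h(x,y)=1+\lfloor x/m\rfloor+\lfloor y/m\rfloor-\lfloor(x+y+1)/m\rfloor
\in\{0,1\}.$$
All three sums in \eqref{eq:grid} equal
$1+\lfloor x/m\rfloor+\lfloor y/m\rfloor-\lfloor(x+y)/m\rfloor\le1$. The
recursion in \eqref{eq:parity}, started from $e(0)=0$, gives a label which
vanishes on $A$.
\end{proof}

\subsection{Long finite progressions}

Fix $c\in\NN$. To define the SFT $W_c$, superimpose one point of $G_0$, with
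vertical lines $A_0$, and $c$ points of $G_1$, with vertical lines
$A_1,\dots,A_c$. Add a column label
$\ell:\ZZ\to\{\LL,\RR\}\cup\{0,1,\dots,c\}$. We require that the left
neighbor of an $\LL$ be an $\LL$, that the right neighbor of an $\RR$ be an
$\RR$, and that
\begin{equation}\label{eq:count}
\ell(x)-\ell(x-1)=\one_{A_0}(x)-\sum_{j=1}^c\one_{A_j}(x)
\end{equation}
whenever $\ell(x-1)$ and $\ell(x)$ are both numbers. The columns labeled by
numbers form an interval $I$, possibly empty or infinite. The \emph{marked set}
of the point is $S=A_0\cap I$.

\begin{lem}\label{lem:finite}
The SFT $W_c$ has polynomial growth and the following properties.
\begin{enumerate}
\item If $|S|\ge2$, then $I$ is finite and $S$ is a translate of some $P(m,r)$
with $m$ even. In particular, $S$ is always finite.
\item If $m$ is even and $r\le m^c$, there is a point with $I$ finite and
$S=P(m,r)$.
\end{enumerate}
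\end{lem}

\begin{proof}
Given the grids, the labels $\ell$ of $k$ consecutive columns are determined by
the number of $\LL$'s, the number of $\RR$'s, and the first numerical label. So
polynomial growth follows from Lemma \ref{lem:grid}.

(1) If $|S|\ge2$, then $A_0$ is a coset of $m\ZZ$ with $m$ even. For $j\ge1$,
the density $\delta_j$ of $A_j$ is zero or the reciprocal of an odd number.
Suppose $I$ is infinite. Since $\ell$ is bounded on $I$, averaging
\eqref{eq:count} over longer and longer subintervals gives
$1/m=\delta_1+\dots+\delta_c$. The right side is a fraction with odd
denominator, which is impossible.

(2) We use Sylvester's expansion \cite{Syl}. Put $m_0=m$, $q_j=m_{j-1}+1$ and
$m_j=m_{j-1}q_j$. Each $m_j$ is even, each $q_j$ is odd, and
$1/m_{j-1}-1/q_j=1/m_j$. Therefore
$$\frac1m-\sum_{j=1}^c\frac1{q_j}=\frac1{m_c},\qquad m_c\ge m^{c+1}\ge mr.$$
Take $A_0=m\ZZ$, $A_j=q_j\ZZ$ and $I=[0,(r-1)m]$. For $x\in I$ put
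$$\ell(x)=\Big\lfloor\frac xm\Big\rfloor
-\sum_{j=1}^c\Big\lfloor\frac x{q_j}\Big\rfloor
=\frac x{m_c}-\Big\{\frac xm\Big\}+\sum_{j=1}^c\Big\{\frac x{q_j}\Big\},$$
where braces denote fractional parts. The first expression is an integer and
satisfies \eqref{eq:count}. The second lies strictly between $-1$ and $c+1$,
because $0\le x<m_c$. So $\ell(x)\in\{0,\dots,c\}$, as required.
\end{proof}

\section{Arithmetical classes of real numbers}

In this section $f$ denotes a computable function from tuples of natural
numbers to $\mathbb Q$. We need the following classes from \cite{ZW}:
\begin{gather*}
\Sigma_2=\{\sup_i\inf_jf(i,j)\},\qquad \Pi_2=\{\inf_i\sup_jf(i,j)\},\qquad
\Delta_2=\Sigma_2\cap\Pi_2,\\
\Pi_3=\{\inf_i\sup_n\inf_jf(i,n,j)\}.
\end{gather*}
Each consists of the real numbers obtained as $f$ varies, and is invariant
under multiplication by positive rationals.

The set $[0,1]\cap\Sigma_2$ is not contained in $\Delta_2$. For the standard
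example, take a set $K=\{n:\exists a\,\forall j\ \Phi(n,a,j)\}$, with $\Phi$
decidable, which is not computable from the halting problem. Then
$x=\sum_{n\in K}4^{-n}$ is in $\Sigma_2$: let $f(i,j)$ be the sum of $4^{-n}$
over those $n\le i$ for which some $a\le i$ satisfies $\Phi(n,a,j')$ for all
$j'\le j$. If $x$ were also in $\Pi_2$, a halting oracle would let us
approximate it from both sides, and so compute $K$.

A real sequence $(u_n)$ is \emph{upper semicomputable} if $u_n=\inf_jf(n,j)$
for some computable $f$. The next lemma is routine recursion theory; compare
\cite{ZW,DJS}.

\begin{lem}\label{lem:arith}
Let $x\in[0,1]$.
\begin{enumerate}
\item $x\in\Pi_3$ if and only if $x$ is the upper limit of an upper
semicomputable sequence.
\item $x\in\Sigma_2$ if and only if $x$ is the lower limit of an upper
semicomputable sequence, and then the sequence can be chosen convergent.
\end{enumerate}
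\end{lem}

\begin{proof}
If $u_n=\inf_jf(n,j)$, then
$$\limsup u_n=\inf_i\sup_n\inf_jf(i+n,j),\qquad
\liminf u_n=\sup_i\inf_{(n,j)}f(i+n,j),$$
which proves both ``if'' statements. If $x=\sup_i\inf_jf(i,j)$, then the upper
semicomputable sequence $u_n=\max_{i\le n}\inf_jf(i,j)$ converges to $x$. This
proves (2).

Now let $x=\inf_i\sup_n\inf_jf(i,n,j)$. The quantities
$x_i=\min_{l\le i}\sup_n\inf_jf(l,n,j)$ decrease to $x$. A rational $q$ is less
than $x_i$ exactly when there are a rational $q'>q$ and $n_1,\dots,n_i$ with
$f(l,n_l,j)\ge q'$ for all $l\le i$ and all $j$. So there is a decidable
predicate $\Phi$ with
$$q<x_i\iff\exists a\,\forall j\ \Phi(i,q,a,j).$$
We make the witness unique in the usual way. List, computably and without
repetition, all tuples $(i,q,a,j_1,\dots,j_{a-1})$ with
$q\in\{0,\frac1i,\frac2i,\dots,1\}$ and all other entries in $\NN$. Call a
tuple \emph{correct} if $\Phi(i,q,a,j)$ holds for all $j$ and, for each $b<a$,
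$j_b$ is the least $j$ for which $\Phi(i,q,b,j)$ fails. Each such pair $(i,q)$
has exactly one correct tuple if $q<x_i$, and none otherwise.

Let $u_n$ be the entry $q$ of the $n$th tuple if that tuple is correct, and $0$
if not. The incorrect tuples are recursively enumerable, so $(u_n)$ is upper
semicomputable. Each $i$ has finitely many correct tuples, all with $q<x_i$, so
$\limsup u_n\le x$. If $x>0$, each $i$ has a correct tuple with $q\ge x-1/i$.
Hence $\limsup u_n=x$.
\end{proof}

\section{The characterization of entropy dimensions}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $X$ range over the $\ZD$-SFTs.
\begin{enumerate}
\item The values taken by $\overline D(X)$ form the set $[0,d]\cap\Pi_3$.
\item The values taken by $\underline D(X)$ form the set $[0,d]\cap\Sigma_2$.
\item The values taken by $D(X)$, where it exists, form the set
$[0,d]\cap\Sigma_2$. They include every number in $[0,d]\cap\Delta_2$, and also
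numbers outside $\Delta_2$.
\end{enumerate}
\end{thm}

Parts (1) and (2), and the realization of $\Delta_2$ numbers in (3), are due to
Meyerovitch \cite{Mey}. The rest of (3) corrects his statement; see
Subsection \ref{subsec:delta}.

\subsection{Necessity of the arithmetical conditions}

Both dimensions lie in $[0,d]$, since $1\le\log N_k(X)=O(k^d)$. Let $N_{k,j}$
be the number of patterns on $\{1,\dots,k\}^d$ which extend to
$\{1-j,\dots,k+j\}^d$ without breaking a rule of $X$. This number is
computable, and $N_k(X)=\min_jN_{k,j}$ by compactness. So the sequence
$\log\log N_k(X)/(d\log k)$, $k\ge2$, is upper semicomputable. Lemma
\ref{lem:arith} gives $\overline D(X)\in\Pi_3$ and
$\underline D(X)\in\Sigma_2$. In particular $D(X)\in\Sigma_2$ when it exists.

\subsection{Outline of the construction}

Suppose $r\approx(mr)^\gamma$ with $0<\gamma<1$. Then $P(m,r)$ has
$O(k^\gamma)$ points in any interval of length $k$, and it attains this order
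when $k=mr$. Free bits on $P(m,r)^d$ thus give about $2^{k^{d\gamma}}$ patterns
at that one scale, and no larger exponent at any other. We take a copy of $W_c$
for each axis, let a machine reject the unwanted pairs $(m,r)$, and put free
bits on the product of the marked sets. The machine only moves pebbles and
never writes, so it contributes polynomially many patterns.

\subsection{Checking a progression with pebbles}

We use the following classical fact.

\begin{thm*}[Minsky \cite{Min}; see {\cite[Theorem 7.9]{HU}}]
For every recursively enumerable set $E$ of binary words there is a
deterministic finite automaton, equipped with a read-only input between
endmarkers and with two counters, which halts exactly on the inputs in $E$. The
counters hold nonnegative integers, start at zero, and can be incremented,
decremented and tested for zero.
\end{thm*}

A \emph{pebble machine} has a finite-state head and three distinguishable
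pebbles on a read-only tape $\tau\in\{\LL,0,1,\RR\}^\ZZ$. The head sees the
tape symbol and the pebbles in its cell. In one deterministic step it changes
state and moves by at most one cell, possibly carrying some of those pebbles.
In the \emph{start configuration} the head is in its initial state, and all
four objects are at $\sup\{x:\tau(x)=\LL\}$.

On tapes $\cdots\LL\LL\,w\,\RR\RR\cdots$, with $w$ a finite binary word, a
pebble machine can simulate Minsky's automaton. The distances of the pebbles
from the last $\LL$ store the input position and the two counters. To read or
update one of these, the head walks right from the last $\LL$ to the pebble,
inspects its cell or moves it, and walks back. A counter is zero when its
pebble lies on an $\LL$.

To write configurations as rows of symbols, we let objects have positions in
$\ZZ\cup\{\pm\infty\}$. A head at $\pm\infty$ has no state, and such a
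configuration is its own successor. An object at $p$ is recorded by the binary
track which is $1$ exactly at the cells $x\le p$. The state is written in the
cell of the head, where its track passes from $1$ to $0$, and nowhere else.
This encoding has three properties.
\begin{itemize}
\item[(a)] The rows encoding configurations are defined by local rules, since
the tracks are just the binary sequences avoiding $01$.
\item[(b)] These rows have $O(n^4)$ different subwords of length $n$.
\item[(c)] The symbol at $x$ in the successor of a row is a function of the row
and the tape on $[x-2,x+2]$. The symbol at $x$ in the start configuration is a
function of $\tau(x)$ and $\tau(x+1)$.
\end{itemize}

\begin{prop}\label{prop:main}
Let $d\ge2$ and $c\in\NN$. Let $\FF\subset\NN^2$ be a nonempty set with
recursively enumerable complement, such that $m$ is even and $r\le m^c$ for all
$(m,r)\in\FF$. Let $s(k)$ be the largest number of points which a progression
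$P(m,r)$, $(m,r)\in\FF$, has among $k$ consecutive integers. Then there is a
$\ZD$-SFT $X$ with
\begin{equation}\label{eq:bounds}
2^{s(k)^d}\le N_k(X)\le k^{O(1)}\,2^{s(k)^d}\qquad(k\ge2).
\end{equation}
\end{prop}

\begin{proof}
Let $E$ be the set of binary words whose $1$'s form a translate of some
$P(m,r)$ with $r\ge2$ and $(m,r)\notin\FF$. It is recursively enumerable. Fix a
pebble machine which, started on $\cdots\LL\LL\,w\,\RR\RR\cdots$, reaches its
halting state exactly when $w\in E$.

\emph{The rules.} Write sites as $v=(v_1,\dots,v_d)$, with indices modulo $d$.
We first define an SFT $Y$. It has two layers for each $i$, both depending only
on $(v_i,v_{i+1})$.

The first is a point of $W_c$, with $v_i$ as horizontal coordinate. Let $I_i$
be its interval and $S_i$ its marked set. It defines a tape $\tau_i$, equal to
$\one_{S_i}$ on $I_i$ and to the label $\LL$ or $\RR$ elsewhere.

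The second has, at each time $t=v_{i+1}$, a row encoding a configuration of the
machine on $\tau_i$. The halting state is forbidden, and we require that
\begin{itemize}
\item if $t\in S_{i+1}$, then row $t$ is the start configuration;
\item if $t\notin S_{i+1}$, then row $t$ is the successor of row $t-1$.
\end{itemize}
Whether $v_{i+1}\in S_{i+1}$ can be read from the symbol at $v$. So by (a) and
(c) these rules are local.

The SFT $X$ is obtained from $Y$ by adding one bit at each site. This bit is
free on $S_1\times\dots\times S_d$ and must be $0$ elsewhere.

\emph{Growth of $Y$.} By (c), the $i$th machine layer on $[1,k]^2$ is
determined by its row $1$ on $[1-2k,3k]$, by $\tau_i$ on that interval, and by
$S_{i+1}\cap[1,k]$. With (b) this gives
$$N_k(Y)\le\big(N_{5k}(W_c)\cdot O(k^4)\big)^d=k^{O(1)}.$$

\emph{The upper bound.} It suffices to show that, for any point of $Y$, a cube
of side $k$ contains at most $s(k)^d$ sites of $S_1\times\dots\times S_d$. We
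may assume that no $S_i$ is empty. Suppose $|S_i|\ge2$. By Lemma
\ref{lem:finite}(1), $S_i$ is a translate of some $P(m,r)$, and $\tau_i$ has
the form $\cdots\LL\LL\,w\,\RR\RR\cdots$ with $w$ finite. By the same lemma
$S_{i+1}$ has a largest element. At that time the $i$th machine is started for
the last time, and afterwards it runs forever without halting. Hence
$w\notin E$, that is, $(m,r)\in\FF$. So $S_i$ has at most $s(k)$ points among
any $k$ consecutive integers. This also holds if $|S_i|=1$, as $s(k)\ge1$.

\emph{The lower bound.} Choose $(m,r)\in\FF$ attaining $s(k)$. By Lemma
\ref{lem:finite}(2) we can take $S_i=P(m,r)$, with $I_i$ finite, for every $i$.
At negative times put all heads and pebbles at $+\infty$. From time $0$ on, the
two rules determine the rows, and no machine halts because its input is not in
$E$. This gives a point of $Y$ with $s(k)^d$ free sites in some cube of side
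$k$.
\end{proof}

\subsection{Completing the proof}

The full shift on two symbols has entropy dimension $d$. It remains to realize
$d\gamma$, where $\gamma\in[0,1)$ belongs to $\Pi_3$ or to $\Sigma_2$. By Lemma
\ref{lem:arith} there is an upper semicomputable sequence with
$\limsup\gamma_n=\gamma$, and if $\gamma\in\Sigma_2$ we take it convergent.
Choose $c\in\NN$ with $\gamma\le c/(c+1)$. Truncating the sequence, we may
assume that $0\le\gamma_n\le c/(c+1)$ for all $n$. Let
$$\FF=\big\{(m,r)\in\NN^2:\ m=2n\text{ is even and }
r\le(mr)^{\gamma_n}\big\}.$$
This set contains $(2,1)$, and its elements satisfy $r\le m^c$. Its complement
is recursively enumerable: if $\gamma_n=\inf_jf(n,j)$, the inequality fails
exactly when $r>(mr)^{f(n,j)}$ for some $j$. Let $X$ be the SFT of Proposition
\ref{prop:main}. Since $s(k)\ge1$, \eqref{eq:bounds} gives
\begin{equation}\label{eq:dim}
\frac{\log\log N_k(X)}{\log k}=d\,\frac{\log s(k)}{\log k}+o(1).
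\end{equation}

First let $\beta>\gamma$. Suppose that $k$ consecutive integers contain $t\ge2$
points of $P(m,r)$, where $(m,r)\in\FF$ and $m=2n$. Then $mt\le2m(t-1)\le2k$.
Also $t^{1-\gamma_n}\le r^{1-\gamma_n}\le m^{\gamma_n}$, so
$$t\le(mt)^{\gamma_n}\le(2k)^{\gamma_n}.$$
For all but finitely many $n$ this is at most $(2k)^\beta$, and for the
remaining $n$ the number $t\le m^c$ is bounded. Thus $s(k)=O(k^\beta)$, and
\eqref{eq:dim} gives $\overline D(X)\le d\gamma$. If $\gamma=0$ we are done.

Now let $0<\beta<\gamma$. For large $k$ put
$$n=n(k)=\lceil k^{1-\beta}\rceil,\qquad m=2n,\qquad
r=\lfloor k/m\rfloor\sim k^\beta/2.$$
Then $r^{1-\beta}\le k^{\beta(1-\beta)}\le m^\beta$, that is,
$r\le(mr)^\beta$. So whenever $\gamma_{n(k)}\ge\beta$ we have $(m,r)\in\FF$,
and hence $s(k)\ge r$. The function $n(k)$ tends to infinity and takes every
sufficiently large integer value. Therefore $s(k)\ge k^\beta/3$ for infinitely
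many $k$, and for all large $k$ if $\gamma_n\to\gamma$. Letting $\beta$
increase to $\gamma$, we conclude from \eqref{eq:dim} that
$\overline D(X)=d\gamma$, and that $D(X)=\underline D(X)=d\gamma$ when
$\gamma\in\Sigma_2$. This proves Theorem \ref{thm:main}.\qed

\section{Further remarks}

\subsection{The class $\Delta_2$}\label{subsec:delta}

The main theorem of \cite{Mey} gives $[0,d]\cap\Delta_2$ as the class of exact
entropy dimensions, and it is still quoted in that form, for instance in
\cite{ST26}. The necessity argument (Section 5.2 of the arXiv version of
\cite{Mey}) takes every number $\lim_k\inf_jf(k,j)$, with $f$ computable, to be
in $\Delta_2$. By Lemma \ref{lem:arith}(2), every $\Sigma_2$ number in $[0,1]$
has this form. The corresponding fact for densities is known: Downey, Jockusch
and Schupp \cite[Theorem 5.13]{DJS} showed that the densities of recursively
enumerable sets are exactly the $\Pi_2$ numbers in $[0,1]$, so those of their
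complements are the $\Sigma_2$ numbers.

The restriction to $\Delta_2$ does hold when $k\mapsto N_k(X)$ is computable,
for then $D(X)$ is the limit of a computable sequence. This is the case for
minimal SFTs, so the correction does not conflict with the $\Delta_2$
characterization for minimal $\ZZ^3$-SFTs of Gangloff and Sablik \cite{GS}.

\subsection{Sofic and effectively closed shifts}

The necessity proof used only that $N_k(X)$ is upper semicomputable. As noted
in \cite{Mey}, that argument applies to every subshift defined by a recursively
enumerable list of forbidden patterns. All three parts of Theorem
\ref{thm:main} therefore hold for these subshifts, and for sofic shifts, as
well.

\end{document}
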